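\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage[british]{babel}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{question}[definition]{Question}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Colouring unit balls in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dam\'asdi and P\'alv\"olgyi proved that, for every planar convex body $C$, any finite point set can be $3$-coloured so that no translate of $C$ containing many points is monochromatic.
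They asked whether a bounded number of colours also suffices for unit balls in $\bR^3$.
We show that it does not, and that the same is true of every convex body with $C^3$ boundary and positive curvature in every dimension $d \ge 3$.
For all these bodies, $\eps$-nets may require $\Omega(\frac1\eps \log \frac1\eps)$ points, which is tight for unit balls.
We also decide both problems for all smooth non-degenerate three-parameter families of regions in $\bR^3$.
If the family satisfies the Ma--Trudinger--Wang condition from optimal transport, then on compact sets it admits colourings with boundedly many colours and $\eps$-nets of size $O(\frac1\eps)$; otherwise it admits neither.
\end{abstract}

\maketitle

\section{Introduction} \label{sect:intro}

Many problems in discrete geometry ask for a colouring of a finite point set in which no region from a given family is monochromatic, provided that the region contains sufficiently many points.
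The subject goes back to a question of Pach~\cite{Pach} from 1980, on whether a sufficiently thick covering by translates of a convex body can be split into two coverings; see~\cite{Survey} for a recent survey.
In the plane, two colours suffice for translates of a convex polygon~\cite{PalToth} but not for unit disks~\cite{PachPal}.
An important source of positive results is that translates of a short convex arc can be ordered from left to right.
This idea led P\'alv\"olgyi~\cite{Thesis} to introduce shift-chains, and Smith~\cite{Smith} recently proved that these hypergraphs are properly $2$-colourable as soon as their uniformity is at least $4$.

Dam\'asdi and P\'alv\"olgyi~\cite{DP3} combined the colourability of a special class of shift-chains~\cite{KP} with several other tools to show that three colours suffice for translates of any planar convex body.
At the end of their paper, they raised the corresponding problem in space.

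\begin{question}[\cite{DP3}] \label{q:balls}
Do there exist $k$ and $m$ such that every finite set $P \subseteq \bR^3$ has a $k$-colouring in which no unit ball containing at least $m$ points of $P$ is monochromatic?
\end{question}

A closely related problem concerns \emph{$\eps$-nets}, that is, subsets of $P$ which meet every region containing at least $\eps|P|$ points of $P$.
Families of bounded VC-dimension, such as balls, have $\eps$-nets of size $O(\frac1\eps\log\frac1\eps)$~\cite{HW}.
The logarithm can be removed for half-spaces in $\bR^3$~\cite{MSW} and for translates of a convex polytope in $\bR^3$~\cite{Laue}, but not for half-spaces in $\bR^4$~\cite{PT13}.

Our first result answers Question~\ref{q:balls} negatively and shows that the logarithm is necessary for unit balls in $\bR^3$.
In fact, no sufficiently round body behaves any better.

\begin{theorem} \label{thm:bodies}
Let $d \ge 3$ and let $C \subseteq \bR^d$ be an open convex body whose boundary is of class $C^3$ and has everywhere positive Gaussian curvature.
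The following hold.
\begin{enumerate}[(i)]
\item For all $k$ and $m$, there is a finite set $P \subseteq \bR^d$ such that, in every $k$-colouring of $P$, some translate of $C$ contains exactly $m$ points of $P$, all of the same colour. \label{it:colour}
\item For all $k$ and $m$, there is a locally finite $m$-fold covering of $\bR^d$ by translates of $C$ such that, in every $k$-colouring of these translates, some point is covered in only one colour. \label{it:cover}
\item For all sufficiently small $\eps > 0$, there is a finite set $P \subseteq \bR^d$ whose $\eps$-nets with respect to translates of $C$ all have size at least $\frac{c}{\eps}\log\frac1\eps$, where $c > 0$ is an absolute constant. \label{it:net}
\end{enumerate}
\end{theorem}

The condition $d \ge 3$ is best possible by~\cite{DP3}, and the bound in~\ref{it:net} is tight up to a constant factor for balls of fixed dimension by~\cite{HW}.

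At first sight Theorem~\ref{thm:bodies} is surprising, since a ball looks like a half-space at small scales.
Our second result identifies exactly which smooth families share the good behaviour of half-spaces.
Let $U \subseteq \bR^3$ and $Y \subseteq \bR^2$ be open and let $u : U \times Y \to \bR$ be smooth.
Write $u_p \coloneqq u(p, \cdot)$ and consider the regions
\[
R(y,h) \coloneqq \{ p \in U : u_p(y) < h \}, \qquad y \in Y,\ h \in \bR.
\]
By the implicit function theorem, any three-parameter family $\{p : F(p,q) < 0\}$ with $F$ smooth and regular in $q$ is locally of this form.
Say that $u$ is \emph{non-degenerate} if $p \mapsto (u_p(y), \nabla u_p(y))$ is a local diffeomorphism for every $y \in Y$.
In this case, near any point of $U \times Y$, there is a unique smooth matrix-valued function $M$ with
\begin{equation} \label{eq:M}
\nabla^2 u_p(y) = M\big(y, u_p(y), \nabla u_p(y)\big).
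\end{equation}
Say that $u$ satisfies the \emph{Ma--Trudinger--Wang condition} if all of these functions $M$ satisfy
\begin{equation} \label{eq:MTW}
\frac{d^2}{dt^2}\Big|_{t=0}\, \eta^{T} M(y, z, v + t\xi)\, \eta \le 0 \qquad \text{for all orthogonal } \xi, \eta \in \bR^2. \tag{MTW}
\end{equation}
Up to sign conventions, this is the weak form of the condition introduced in~\cite{MTW} for the regularity of optimal transport maps, as generalised in~\cite{Trudinger}.

\begin{theorem} \label{thm:dichotomy}
Let $u$ be smooth and non-degenerate.
\begin{enumerate}[(a)]
\item Suppose that $u$ satisfies~\eqref{eq:MTW}, let $U' \subseteq U$ and $Y' \subseteq Y$ be compact, and consider the regions $R(y,h)$ with $y \in Y'$.
Then there exists $K$ such that every finite set $P \subseteq U'$ has a $K$-colouring in which no region containing at least two points is monochromatic, and has an $\eps$-net of size at most $K/\eps$ for every $\eps \in (0,1]$. \label{it:good}
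\item Suppose that~\eqref{eq:MTW} fails at $(p_0, y_0) \in U \times Y$.
Then conclusions~\ref{it:colour} and~\ref{it:net} of Theorem~\ref{thm:bodies} hold for the regions $R(y,h)$, even if $P$ and $y$ are confined to arbitrarily small neighbourhoods of $p_0$ and $y_0$. \label{it:bad}
\end{enumerate}
\end{theorem}

In the remainder of this section we outline the proofs and put the results in context.
The combinatorial construction is given in Section~\ref{sect:construction}, and we prove Theorems~\ref{thm:bodies} and~\ref{thm:dichotomy} in Sections~\ref{sect:bodies} and~\ref{sect:dichotomy}, respectively.

\subsection{Proof outline} \label{sect:outline}

We use a hypergraph which Pach and Tardos~\cite{PT10,PT13} constructed from axis-parallel rectangles in the plane, with the rectangles as vertices and points as edges.
The feature that matters for us is that the vertical projections of these rectangles are pairwise nested or disjoint.
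Our task is to imitate such rectangles by unit balls, despite having one parameter too few.

Place the points on a vertical cylinder of radius $1$.
A unit ball whose centre is at distance $r^2$ from the axis cuts out a lens on the cylinder, which has height of order $r$ but extends almost halfway around.
By adjusting the lens, we can make a given horizontal circle cross it near its top in any prescribed short arc.
We therefore choose the heights of the points from a very sparse Cantor-like set.
A lens can then meet one cluster of heights in a prescribed arc, while the rest of the lens lies in the gap below that cluster.
On our points it is indistinguishable from a rectangle.

For a general body we use a circumscribed cylinder, and the role of the circle is played by a closed plane curve built from the curvatures along the shadow boundary.
For Theorem~\ref{thm:dichotomy}\ref{it:bad}, we show that any failure of~\eqref{eq:MTW} can be magnified into a single polynomial model, in which the same construction works.
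If instead~\eqref{eq:MTW} holds, then the cells of the lower envelope of the functions $u_p$ are locally connected sets whose adjacency graph is planar, and this gives Theorem~\ref{thm:dichotomy}\ref{it:good}.

\subsection{Observations about translates} \label{sect:obs}

Since $q \in -C + p$ if and only if $p \in C + q$, colouring translates with respect to points is equivalent to colouring points with respect to translates.
Any finite family of disks can, after scaling, be cut out of a plane by unit balls.
The known constructions for disks therefore show that neither two~\cite{PTT} nor three~\cite{DP4} colours suffice in Question~\ref{q:balls}.
We are not aware of any stronger bound, or of any earlier superlinear bound for $\eps$-nets with respect to unit balls in $\bR^3$.

Two other results in three dimensions are relevant.
Nasz\'odi and Taschuk~\cite{NT} designed a convex body in $\bR^3$ whose translates have infinite VC-dimension.
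Br\"onnimann and Devillers~\cite{BD} showed that a union of unit balls with a common point can have quadratic complexity, which already separates unit balls from half-spaces.

Condition~\eqref{eq:MTW} is easy to test for translates.
If $p = (x,z) \in \bR^2 \times \bR$ and $u_p(y) = \varphi(x-y) - z$, then the regions $R(y,h)$ are translates of the region above the graph of $\varphi$.
A direct calculation gives the following.
\[
\begin{array}{lll}
\text{paraboloid:} & \varphi(x) = |x|^2, & M = 2I; \\[2pt]
\text{hyperboloid:} & \varphi(x) = \sqrt{1+|x|^2}, & M = \sqrt{1-|v|^2}\,(I - vv^T); \\[2pt]
\text{sphere:} & \varphi(x) = -\sqrt{1-|x|^2}, & M = \sqrt{1+|v|^2}\,(I + vv^T).
\end{array}
\]
Moving $v$ orthogonally to $\eta$ does not change $v \cdot \eta$, so the first two families satisfy~\eqref{eq:MTW} and the third does not.
In particular, positive curvature on a small piece of the boundary is not enough for Theorem~\ref{thm:bodies}, and our proof will use the fact that the surface is closed.
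We do not attempt to classify convex bodies with less regular boundaries.

\subsection{Notation}

We write $[n] \coloneqq \{1, \ldots, n\}$ and denote the closure of a set $R$ by $\overline{R}$.
Convex bodies are bounded and have non-empty interior, and smooth means $C^\infty$.
The symbol $\nabla$ always refers to differentiation in $y$.
A family $\cR$ of sets \emph{realises} a hypergraph if its vertices can be represented by distinct points so that each edge is the set of those points lying in some member of $\cR$.

\section{Our construction} \label{sect:construction}

In this section we define the hypergraph and give a criterion for representing it geometrically.
Fix $L \ge 1$ and think of the elements of $[3]^L$ as words.
The hypergraph $\cB_L$ has vertex set $V \coloneqq [L] \times [3]^L$ and, for each pair of words $\sigma, \tau \in [3]^L$, the (possibly empty) edge
\begin{equation} \label{eq:edge}
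e(\sigma,\tau) \coloneqq \big\{ (i,\rho) \in V : \rho_1 \cdots \rho_i \text{ is a prefix of } \sigma \text{ and } \rho_i \cdots \rho_L \text{ is a suffix of } \tau \big\}.
\end{equation}
This hypergraph and the next lemma are essentially due to Pach and Tardos~\cite{PT10,PT13}.
We include a proof for completeness.

\begin{lemma} \label{lem:independent}
Let $m \ge 1$.
Every set $S \subseteq V$ with $|S| > (m-1)3^{L+1}$ contains an edge of $\cB_L$ of size exactly $m$.
\end{lemma}

\begin{proof}
A \emph{route of length $i$} is a sequence of words $\rho^0, \ldots, \rho^i \in [3]^L$ such that $\rho^{l}$ agrees with $\rho^{l-1}$ outside position $l$ for each $l \in [i]$.
Say that step $l$ is \emph{stationary} if $\rho^l = \rho^{l-1}$.
In a route of length $L$ from $\tau$ to $\sigma$ we have $\rho^l = \sigma_1 \cdots \sigma_l \tau_{l+1} \cdots \tau_L$, so $e(\sigma,\tau)$ consists precisely of the vertices $(l, \rho^l)$ for which step $l$ is stationary.
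Call a route \emph{admissible} if all such vertices belong to $S$.
Let $f_i(\rho)$ be the largest number of stationary steps in an admissible route of length $i$ ending at $\rho$.
This is well defined, since there is always such a route with no stationary steps.

Let $i \in [L]$ and consider three words $\rho, \rho', \rho''$ which differ only in position $i$, labelled so that the respective values $a, a', a''$ of $f_{i-1}$ satisfy $a \ge a' \ge a''$.
Non-stationary steps give $f_i(\rho) \ge a'$ and $f_i(\rho'), f_i(\rho'') \ge a$.
Hence the sum over the triple increases by at least $a - a'' \ge 0$ when we pass from $f_{i-1}$ to $f_i$.
If $a = a''$ and one of $(i,\rho), (i,\rho'), (i,\rho'')$ belongs to $S$, then a stationary step shows that the sum still increases by at least $1$.
Thus every triple which meets $S$ contributes at least $1$, and so
\[
\sum_{\rho \in [3]^L} f_L(\rho) \ge |S|/3 > (m-1)3^L.
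\]
It follows that some admissible route has at least $m$ stationary steps.
Cutting it after the $m$th such step and completing it with non-stationary steps gives the required edge.
\end{proof}

\begin{lemma} \label{lem:consequences}
Suppose that $\cR$ realises $\cB_L$ for every $L$.
Then conclusions~\ref{it:colour} and~\ref{it:net} of Theorem~\ref{thm:bodies} hold with the members of $\cR$ in place of the translates of $C$.
\end{lemma}

\begin{proof}
For~\ref{it:colour}, take $L = 3km$.
In any $k$-colouring some colour class has at least $L3^L/k = m3^{L+1}$ vertices, so we may apply Lemma~\ref{lem:independent} to it.

For~\ref{it:net}, take $L = 6m$ and $\eps_m \coloneqq m/|V| = 3^{-L}/6$.
The complement of an $\eps_m$-net contains no edge of size $m$, so it has fewer than $m3^{L+1} = |V|/2$ vertices.
The net therefore has more than $|V|/2 = L/(12\eps_m)$ vertices.
Given $\eps \le \eps_1$, choose $m$ maximal with $\eps_m \ge \eps$.
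Every $\eps$-net is then an $\eps_m$-net, and the claim follows since $\eps_m < 3^6\eps$ and $L = \log_3 \frac{1}{6\eps_m}$.
\end{proof}

We now formalise the property of the cylinder described in Section~\ref{sect:outline}.

\begin{definition} \label{def:ladder}
Let $\cR$ be a family of open subsets of $\bR^d$.
A \emph{ladder of order $N$} for $\cR$ is a sequence of continuous curves $P_1, \ldots, P_N : [0,1] \to \bR^d$ such that, for every $s \in [0,1]$, every non-empty interval of integers $J \subseteq [N]$ and every $\delta > 0$, some $R \in \cR$ satisfies the following:
\begin{enumerate}[(L1)]
\item $P_j(s) \in R$ for each $j \in J$; \label{L1}
\item $P_j(s) \notin \overline{R}$ for each $j \in [N] \setminus J$; \label{L2}
\item $P_j(s') \notin \overline{R}$ for each $j \in [N]$ and each $s' \in [0,1]$ with $|s' - s| \ge \delta$. \label{L3}
\end{enumerate}
\end{definition}

Note that nothing is required of the points $P_j(s')$ with $0 < |s' - s| < \delta$.

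\begin{lemma} \label{lem:ladder}
Suppose that $\cR$ has a ladder of order $N = 3^L$.
Then there are sets $R_x \in \cR$ for $x \in V$, and points $q(\sigma,\tau)$ on the curves of the ladder for $\sigma, \tau \in [3]^L$, such that
\begin{equation} \label{eq:incidence}
q(\sigma,\tau) \in R_x \ \text{ if } x \in e(\sigma,\tau), \qquad q(\sigma,\tau) \notin \overline{R_x} \ \text{ otherwise.}
\end{equation}
\end{lemma}

\begin{proof}
Identify $[3]^L$ with $[N]$ by ordering the words lexicographically from the right, so that the words with a given suffix form an interval.
We work by induction on $i$ to define a closed interval $I_\pi \subseteq [0,1]$ of positive length for each word $\pi \in [3]^i$, with intervals for distinct words of the same length being disjoint.
For the empty word we take $[0,1]$.

Suppose that $i \in [L]$ and that the intervals for words of length $i-1$ have been defined.
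For each such word $\pi$, choose three distinct interior points $s_{\pi 1}, s_{\pi 2}, s_{\pi 3}$ of $I_\pi$.
Let $\delta > 0$ be such that any two of the resulting $3^i$ points are at distance at least $2\delta$.
For each vertex $x = (i,\rho)$, let $R_x$ be given by Definition~\ref{def:ladder} for this $\delta$, with $s = s_{\rho_1 \cdots \rho_i}$ and with $J$ the set of words ending in $\rho_i \cdots \rho_L$.

Now, for each $\pi \in [3]^i$, let $I_\pi$ be a closed interval centred at $s_\pi$, of radius less than $\delta$, which is contained in the interval of the parent word.
Since~\ref{L1} and~\ref{L2} are open conditions, we may take it so short that they hold for every $s \in I_\pi$ and each of the finitely many sets $R_x$ just chosen at $s_\pi$.
By~\ref{L3}, the closures of these sets contain no point $P_j(s')$ with $s' \in I_{\pi'}$ and $\pi' \in [3]^i \setminus \{\pi\}$.
This completes the inductive step.

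Finally, set $q(\sigma,\tau) \coloneqq P_\tau(s_\sigma)$.
The parameter $s_\sigma$ lies in $I_\pi$ for every prefix $\pi$ of $\sigma$, so~\eqref{eq:incidence} follows from~\eqref{eq:edge}.
\end{proof}

\section{Proof for convex bodies} \label{sect:bodies}

Throughout this section, let $C$ be as in Theorem~\ref{thm:bodies}; in particular, $C$ is strictly convex.
Fix a unit vector $w$ and a two-dimensional subspace $E$ orthogonal to $w$, and let $n(\theta)$ be the unit vector of $E$ at angle $\theta$.
Let $\Gamma(\theta)$ be the point of $\partial C$ with outer normal $n(\theta)$.
The direction $w$ is tangent to $\partial C$ at $\Gamma(\theta)$, and we write $\kappa(\theta) > 0$ for the normal curvature in this direction.
The Gauss map of $C$ is a $C^2$ diffeomorphism and the second fundamental form is $C^1$, so $\kappa$ is a $C^1$ function.
For the unit ball, we simply have $\Gamma(\theta) = n(\theta)$ and $\kappa(\theta) = 1$.

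\begin{lemma} \label{lem:bodyladder}
For every $N$, there exist $\theta_1, \ldots, \theta_N$ such that the curves $P_j(s) \coloneqq \Gamma(\theta_j) + sw$ form a ladder for the translates of $C$.
\end{lemma}

\begin{proof}
Consider the closed curve $\gamma(\theta) \coloneqq n(\theta)/\kappa(\theta)$ in $E$.
It is $C^1$, and $\gamma'$ never vanishes because its component orthogonal to $n(\theta)$ has length $1/\kappa(\theta)$.
The convex hull of $\gamma$ contains $0$ in its interior, and all of its extreme points lie on $\gamma$.
This hull is not a polygon, since at a vertex $\gamma(\theta)$ both $\gamma'(\theta)$ and $-\gamma'(\theta)$ would belong to the pointed tangent cone of the polygon.
It therefore has infinitely many extreme points, and we may choose $N$ of them, say $\gamma(\theta_1), \ldots, \gamma(\theta_N)$, with $\theta_1 < \cdots < \theta_N < \theta_1 + \pi$.
The points $0, \gamma(\theta_1), \ldots, \gamma(\theta_N)$ are then in strictly convex position, in this cyclic order.

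Let $s$, $J$ and $\delta$ be as in Definition~\ref{def:ladder}.
Some line in $E$ strictly separates the points $\gamma(\theta_j)$ with $j \in J$ from the remaining ones and from $0$.
In other words, there exists $a \in E$ with
\begin{equation} \label{eq:separate}
a \cdot n(\theta_j) > \kappa(\theta_j) \ \text{ for } j \in J, \qquad a \cdot n(\theta_j) < \kappa(\theta_j) \ \text{ for } j \in [N] \setminus J.
\end{equation}
We claim that, for sufficiently small $r > 0$, we may take
\[
R \coloneqq C + (s - r)w + \tfrac12 r^2 a.
\]
Indeed, the position of $P_j(s)$ relative to $R$ is that of $\Gamma(\theta_j) + rw - \frac12 r^2 a$ relative to $C$.
Writing $\partial C$ as a graph over its tangent hyperplane at $\Gamma(\theta_j)$, we see that the signed height of this point above $\partial C$, in the direction $n(\theta_j)$, is
\[
\tfrac12 r^2 \big( \kappa(\theta_j) - a \cdot n(\theta_j) \big) + o(r^2)
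\]
as $r \to 0$.
Hence~\ref{L1} and~\ref{L2} follow from~\eqref{eq:separate}.
By strict convexity, the line $\Gamma(\theta_j) + \bR w$ meets $\overline{C}$ only at $\Gamma(\theta_j)$.
The points $P_j(s')$ with $|s' - s| \ge \delta$ therefore form a compact set disjoint from $\overline{C} + sw$, which gives~\ref{L3} for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bodies}]
By Lemmas~\ref{lem:ladder} and~\ref{lem:bodyladder}, for every $L$ there are translates $R_x$ of $C$ and points $q(\sigma,\tau)$ satisfying~\eqref{eq:incidence}.
This property survives a small perturbation of the translates, so we may assume that they are distinct.
Applying the same argument to $-C$, we obtain distinct translates $-C + p_x$ and points $q'(\sigma,\tau)$ such that $p_x \in C + q'(\sigma,\tau)$ if and only if $x \in e(\sigma,\tau)$.
Thus the translates of $C$ realise every $\cB_L$, and~\ref{it:colour} and~\ref{it:net} follow from Lemma~\ref{lem:consequences}.

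For~\ref{it:cover}, take $L = 3km$ and let $Q$ be the set of points $q(\sigma,\tau)$ with $|e(\sigma,\tau)| = m$.
Each point of $Q$ lies in exactly $m$ of the translates $R_x$, and by Lemma~\ref{lem:independent} every $k$-colouring of these translates leaves some point of $Q$ covered in only one colour.
As in~\cite{PachPal}, it now suffices to cover the rest of the space without covering $Q$ again.

We claim that each point $q \notin Q$ lies in infinitely many translates of $C$ which avoid $Q$.
Let $Z \coloneqq C + \bR w$ be the open circumscribed cylinder, and note that $Q \subseteq \partial Z$.
If $q \in Z$, then $q \in C + tw$ for all $t$ in some open interval, and these translates lie in $Z$.
If $q \notin Z$, choose a hyperplane through $q$ which misses $Z$, and a translate of $C$ on the opposite side from $Z$ which touches this hyperplane at $q$.
By strict convexity, its closure meets $\overline{Z}$ at most in $q$, and so avoids $Q$.
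Shifting this translate slightly gives infinitely many translates which contain $q$ and avoid $Q$, proving the claim.

The translates $R_x$ and the translates avoiding $Q$ thus form an $m$-fold covering of $\bR^d$ by open sets.
By compactness, each closed cube of the unit grid is covered $m$ times by finitely many of those which meet it.
These finite families, together with all the $R_x$, form the required locally finite covering.
\end{proof}

\section{Proof of the dichotomy} \label{sect:dichotomy}

Throughout this section, let $u$ be smooth and non-degenerate.

\subsection{When the condition fails}

Given $\mu > 0$, define for $t, a \in \bR^3$ the polynomial
\[
\Phi(t,a) \coloneqq \mu t_1^2 a_1^2 + t_1 a_2 + t_2 a_1 + t_3 - a_3.
\]
We first show that this model contains our hypergraphs, and then that it appears as a limit of $u$.

\begin{lemma} \label{lem:model}
For every $L$, there are distinct points $t(x) \in \bR^3$ for $x \in V$, and points $a(e) \in \bR^3$ for the edges $e$ of $\cB_L$, such that $\Phi(t(x), a(e))$ is negative if $x \in e$ and positive otherwise.
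\end{lemma}

\begin{proof}
Let $\cR$ consist of the open sets $\{a : \Phi(t,a) < 0\}$ with $t \in \bR^3$, whose closures are the sets $\{a : \Phi(t,a) \le 0\}$.
For $j \in [N]$, set $P_j(s) \coloneqq (j, -2\mu j^2 s, -\mu j^2 s^2)$, so that
\[
\Phi(t, P_j(s)) = \mu j^2 (t_1 - s)^2 + t_2 j + t_3.
\]
Given $s$, $J$ and $\delta$, let $\alpha \coloneqq \min J - \frac12$ and $\alpha' \coloneqq \max J + \frac12$, and take
\[
t \coloneqq \big(s + r,\ -\mu r^2(\alpha + \alpha'),\ \mu r^2 \alpha\alpha'\big)
\]
with $r > 0$.
Then $\Phi(t, P_j(s)) = \mu r^2 (j - \alpha)(j - \alpha')$, which gives~\ref{L1} and~\ref{L2}.
As $r \to 0$, we have $\Phi(t, P_j(s')) \to \mu j^2 (s - s')^2$ uniformly in $s' \in [0,1]$, which gives~\ref{L3} for small $r$.
Hence $\cR$ has ladders of every order.
We conclude by Lemma~\ref{lem:ladder}, perturbing the points $t(x)$ to make them distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}\ref{it:bad}]
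After an isometry of the $y$-plane, we may assume that $y_0 = 0$ and that~\eqref{eq:MTW} fails for $\eta = (1,0)$ and $\xi = (0,1)$.
Subtracting $u_{p_0}$ from every function $u_p$ changes neither the family of regions nor the left side of~\eqref{eq:MTW}, so we may also assume that $u_{p_0} = 0$.
By non-degeneracy, we may use $(z, v_1, v_2) \coloneqq (u_p(0), \nabla u_p(0))$ as coordinates for $p$ near $p_0$, so that $p_0 = 0$.

We now have $M(0,0,0) = 0$, and the failure of~\eqref{eq:MTW} means that
\[
M_{11}\big(0, 0, (0, v_2)\big) = \lambda v_2 + 2\mu v_2^2 + O(|v_2|^3)
\]
for some $\lambda \in \bR$ and $\mu > 0$.
Since $u_0 = 0$, every $y$-derivative of $u_p$ is $O(|p|)$, so Taylor's theorem and~\eqref{eq:M} give
\begin{equation} \label{eq:taylor}
u_p(y) = z + v \cdot y + \tfrac12 y^T M(0,z,v)\, y + T(p)\, y_1^3 + O\big( |p| (|y|^2 |y_2| + |y|^4) \big),
\end{equation}
where $T$ is smooth and $T(0) = 0$.
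Given $t, a \in \bR^3$, a constant $\beta$ to be chosen shortly, and $r \to 0$, substitute
\begin{align*}
(z, v_1, v_2) &= (r^4 t_3,\ r^3 t_2,\ r t_1), \\
(y_1, y_2, h) &= \big( r a_1,\ -\tfrac12 \lambda r^2 a_1^2 + r^3 (a_2 - \beta a_1^3),\ r^4 a_3 \big).
\end{align*}
We obtain
\begin{align*}
z + v \cdot y &= -\tfrac12 \lambda r^3 t_1 a_1^2 + r^4 \big( t_3 + t_2 a_1 + t_1 a_2 - \beta t_1 a_1^3 \big), \\
\tfrac12 M_{11}(0,z,v)\, y_1^2 &= \tfrac12 \lambda r^3 t_1 a_1^2 + \mu r^4 t_1^2 a_1^2 + O(r^5), \\
M_{12}(0,z,v)\, y_1 y_2 + T(p)\, y_1^3 &= \beta' r^4 t_1 a_1^3 + O(r^5),
\end{align*}
where $\beta'$ is a constant independent of $t$, $a$ and $\beta$.
All other terms of~\eqref{eq:taylor} are $O(r^5)$.
Choosing $\beta = \beta'$, we conclude that
\[
r^{-4} \big( u_p(y) - h \big) \to \Phi(t,a).
\]
Apply this substitution to the finitely many points given by Lemma~\ref{lem:model}.
For small $r$, all the signs are preserved, so the regions $R(y,h)$ realise $\cB_L$, with all points $p$ and parameters $y$ as close to $p_0$ and $y_0$ as we wish.
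The result follows from Lemma~\ref{lem:consequences}.
\end{proof}

\subsection{When the condition holds}

From now on, suppose that $u$ satisfies~\eqref{eq:MTW}.
The next lemma is a local form of a maximum principle discovered by Loeper~\cite{Loeper}; see~\cite{Trudinger,GK} for versions in this generality, and~\cite{KMT} for its use in showing that the cells of a lower envelope are connected.
We give a direct proof of the statement we need.

\begin{lemma} \label{lem:loeper}
Every point of $U \times Y$ has a neighbourhood $W$ such that the following hold whenever $A \times B \subseteq W$ and $B$ is an open disk.
\begin{enumerate}[(Y1)]
\item For distinct $p, q \in A$, the gradient of $u_p - u_q$ is non-zero at each of its zeros in $B$. \label{Y1}
\item For each $p \in A$, there is a diffeomorphism $\Psi_p$ from $B$ onto a convex subset of the plane. We call the preimages of line segments under $\Psi_p$ the \emph{$p$-segments}. \label{Y2}
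\item Let $p, q \in A$. If $u_p \le u_q$ at one end of a $p$-segment and $u_p < u_q$ at the other, then $u_p < u_q$ at all of its interior points. \label{Y3}
\end{enumerate}
\end{lemma}

\begin{proof}
Property~\ref{Y1} holds for small $W$ by non-degeneracy.
Let $\nu_p(y) \in \bR^3$ be the derivative of $u(p,y)$ with respect to $p$.
Non-degeneracy says that $\nu_p$ and its two partial derivatives in $y$ are linearly independent.
We may assume that the third coordinate of $\nu_p$ does not vanish on $W$, and let $\Psi_p$ consist of the first two coordinates divided by the third.
The maps $\Psi_p$ are local diffeomorphisms, with locally uniform bounds on their inverse derivatives and second derivatives.
They are therefore injective on sufficiently small disks, and they map sufficiently small circles to curves of non-vanishing curvature.
This proves~\ref{Y2}, and shows also that all $p$-segments are as short as we like if $W$ is small.

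For~\ref{Y3}, parametrise the $p$-segment by arc length as $y(s)$, with $s \in [0,\ell]$, and set $g(s) \coloneqq (u_q - u_p)(y(s))$, so that $g(0) \ge 0$ and $g(\ell) > 0$.
We first show that
\begin{equation} \label{eq:ode}
g'' \le K \big( |g| + |g'| \big),
\end{equation}
where $K$ does not increase when $W$ shrinks.
Fix $s$ and write $\eta \coloneqq y'(s)$, noting that $\eta \cdot y''(s) = 0$.
Let
\[
F(z,v) \coloneqq \eta^T M(y(s), z, v)\, \eta \quad \text{and} \quad (z_0, v_0) \coloneqq \big( u_p(y(s)), \nabla u_p(y(s)) \big).
\]
We take $W$ small enough that all the arguments below lie in a fixed compact convex subset of the domain of $M$.

By the definition of $\Psi_p$, there is a non-zero vector $\zeta \in \bR^3$ such that $\psi \coloneqq \zeta \cdot \nu_p$ vanishes along the $p$-segment.
At $y(s)$, the gradient $\nabla \psi$ is thus orthogonal to $\eta$, and it is non-zero by non-degeneracy.
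Differentiating~\eqref{eq:M} with respect to $p$ in the direction $\zeta$, and using $\psi(y(s)) = 0$, we get $\eta^T (\nabla^2 \psi)\, \eta = F_v(z_0,v_0) \cdot \nabla\psi$.
Hence
\[
0 = (\psi \circ y)''(s) = \big( F_v(z_0,v_0) + y''(s) \big) \cdot \nabla \psi,
\]
which means that
\begin{equation} \label{eq:geodesic}
\xi \cdot y''(s) = -\xi \cdot F_v(z_0,v_0) \quad \text{for every } \xi \text{ orthogonal to } \eta.
\end{equation}
Now write $\nabla(u_q - u_p)(y(s)) = g'(s)\eta + \xi$ with $\xi$ orthogonal to $\eta$.
Using~\eqref{eq:M}, then~\eqref{eq:geodesic} and a Lipschitz bound for $F$, we obtain
\begin{align*}
g'' &= F(z_0 + g,\ v_0 + g'\eta + \xi) - F(z_0,v_0) + \xi \cdot y'' \\
&\le K \big( |g| + |g'| \big) + F(z_0, v_0 + \xi) - F(z_0,v_0) - \xi \cdot F_v(z_0,v_0).
\end{align*}
By~\eqref{eq:MTW}, the function $t \mapsto F(z_0, v_0 + t\xi)$ is concave, so the last three terms have non-positive sum.
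This proves~\eqref{eq:ode}.

Suppose for contradiction that $g \le 0$ at some interior point.
Then $g$ attains its minimum at some $s_0 \in (0,\ell)$, with $g(s_0) \le 0$ and $g'(s_0) = 0$.
Let $Q$ be the maximum of $g'$ on $[s_0,\ell]$, attained at $s_2$, and note that $Q > 0$.
Since $g(s_0) \le 0 < g(\ell)$ and $g(s_0) \le g \le g(s_0) + \ell Q$ on $[s_0,\ell]$, we have $|g| \le \ell Q$ on this interval.
Let $s_1$ be the last zero of $g'$ in $[s_0, s_2]$, so that $0 \le g' \le Q$ on $[s_1,s_2]$.
Integrating~\eqref{eq:ode} over $[s_1,s_2]$ gives $Q \le K\ell(\ell + 1)Q$, which is impossible for small $\ell$.
\end{proof}

Fix $A$ and $B$ as in Lemma~\ref{lem:loeper}.
A \emph{trace} on a finite set $P \subseteq A$ is a set of the form $P \cap R(y,h)$ with $y \in B$.

\begin{lemma} \label{lem:sparse}
The following hold for every finite set $P \subseteq A$:
\begin{enumerate}[(Z1)]
\item every trace of size at least two contains a trace of size two; \label{Z1}
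\item there are at most $13|P|$ traces of size two. \label{Z2}
\end{enumerate}
\end{lemma}

\begin{proof}
By~\ref{Y1}, the values $u_p(y)$ with $p \in P$ are pairwise distinct for a dense set of $y \in B$.
Moving $y$ slightly, we see that every trace is an initial segment of the order on $P$ given by these values at such a point $y$.
Conversely, every initial segment is a trace, which proves~\ref{Z1}.

For~\ref{Z2}, define the \emph{cell} of $p \in P$ to be the set of $y \in B$ at which $u_p$ is strictly smaller than all the other functions, and call $p$ \emph{visible} if its cell is non-empty.
Let $G(P)$ be the graph on the visible points in which $p$ and $q$ are adjacent if, at some point $y_{pq} \in B$, the functions $u_p$ and $u_q$ are equal and strictly smaller than all the others.
We claim that $G(P)$ is planar.
Indeed, choose a point $y_p$ in the cell of each visible $p$, and join it to each $y_{pq}$ by a $p$-segment.
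By~\ref{Y3}, this arc lies in the cell of $p$ apart from its endpoint $y_{pq}$, which lies in no cell.
The cells are disjoint and the points $y_{pq}$ for different edges are distinct.
The arcs leaving $y_p$ are straight in the chart $\Psi_p$, so they meet only at $y_p$.
We thus have a plane drawing, and $G(P)$ has at most $3|P|$ edges.

Say that $p$ \emph{guards} $q$ if, at some $y \in B$, we have $u_p(y) < u_q(y)$ and all the other values are larger than $u_q(y)$.
Every trace of size two consists of a point and one of its guards.
If $p$ guards $q$ and $q$ is visible, then $pq$ is an edge of $G(P)$.
Indeed, along the $q$-segment from $y$ to $y_q$, the function $u_p - u_q$ changes sign, while~\ref{Y3} shows that all the other functions stay above $u_q$.

At most $|P|$ traces of size two consist of a point and its only guard.
Any other can be written as $\{p,q\}$, where $q$ is guarded both by $p$ and by some $p' \ne p$.
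Form $P' \subseteq P$ by keeping each point independently with probability $\frac12$.
With probability $\frac18$, we keep $p$ and $q$ but not $p'$, in which case $q$ is visible in $P'$ and is still guarded by $p$, so $pq$ is an edge of $G(P')$.
The expected number of edges of $G(P')$ is at most $\frac32|P|$, so there are at most $12|P|$ traces of this second kind.
\end{proof}

To deduce the bound on $\eps$-nets, we use the following theorem of Chan, Grant, K\"onemann and Sharpe, which builds on work of Varadarajan~\cite{Varadarajan}.

\begin{theorem}[\cite{CGKS}] \label{thm:CGKS}
For every $K$ there exists $K'$ with the following property.
Suppose that, for all $n, k \ge 1$, a finite set system induces at most $Knk^K$ distinct sets of size at most $k$ on every $n$-element subset of its ground set.
Then it has an $\eps$-net of size at most $K'/\eps$ for every $\eps \in (0,1]$.
\end{theorem}

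\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}\ref{it:good}]
We first consider a single pair $(A,B)$ as above and a set $P \subseteq A$ of size $n$.
Applying~\ref{Z2} to all subsets of $P$, we see that the graph formed by the traces of size two is $26$-degenerate, and hence properly $27$-colourable.
By~\ref{Z1}, no trace of size at least two is monochromatic in such a colouring.

We next count small traces by a standard argument (see~\cite{CS,BPR}).
A shattered set of size $l$ has $\binom{l}{2} \le 13l$ by~\ref{Z2}, so the VC-dimension is at most $27$.
For $k \ge 2$, let $G_k$ be the graph joining two points of $P$ if they lie in a common trace of size at most $k$.
If we keep each point independently with probability $1/k$, then any given edge of $G_k$ becomes a trace on the sample with probability at least $k^{-2}(1 - 1/k)^{k-2} \ge 1/(ek^2)$.
By~\ref{Z2}, it follows that $G_k$ has at most $13ekn \le 36kn$ edges.
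The same argument applies to every subset of $P$, so we may order $P$ so that each point has at most $72k$ later neighbours in $G_k$.
Every non-empty trace of size at most $k$ consists of its first point and some of the later neighbours of that point.
By the Sauer--Shelah lemma, there are at most $n(72k+2)^{27}$ such traces.
This bound holds for every finite subset of $A$, so Theorem~\ref{thm:CGKS} gives $\eps$-nets of size $O(1/\eps)$.

Finally, let $U'$ and $Y'$ be compact.
By the Lebesgue number lemma, we may partition $U'$ into sets $A_1, \ldots, A_a$ and cover $Y'$ by open disks $B_1, \ldots, B_b$ such that Lemma~\ref{lem:loeper} applies to every pair $(A_i, B_j)$.
Given a finite set $P \subseteq U'$, colour each point of $P \cap A_i$ by the index $i$ together with its $b$ colours in the colourings for $(A_i,B_1), \ldots, (A_i,B_b)$.
This uses at most $a \cdot 27^b$ colours, and no region containing at least two points is monochromatic.
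A region containing at least $\eps|P|$ points contains at least $\frac{\eps}{a}|P|$ points of some $A_i$.
The union of $\frac{\eps}{a}$-nets for all the pairs $(A_i,B_j)$ is therefore an $\eps$-net for $P$, of size $O(a^2 b/\eps)$, as required.
\end{proof}

\end{document}
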